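# One radius is not enough: discrepancy for translates of a ball on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery proved that every set of $N$ points in $\mathbb T^2$ has discrepancy at least $cN^{1/4}$ with respect to the discs of radii $1/4$ and $1/2$. It has been open whether one radius suffices. We show that no single radius does. For every radius and all large $N$, there are $N$ points whose discrepancy on every disc of that radius is at most $N^{1/4}\exp(-c(\log\log N)^2)$. On the other hand, every single radius forces discrepancy at least $cN^{1/6}$. Both results extend to all dimensions and to all smooth convex bodies of positive curvature. We also determine exactly which finite sets of radii satisfy Montgomery's $L^2$ bound.

## 1. Introduction

Let $d\ge2$. A *smooth body* is a convex body in $\mathbb R^d$ whose boundary is $C^\infty$ and has everywhere positive Gaussian curvature. Let $B_r$ be the ball of radius $r$ about the origin. For a smooth body $C$ and a set $P$ of $N$ points in $\mathbb T^d$, identified with $[0,1)^d$, put
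$$D_{P,C}(x)=\#\big((P+\mathbb Z^d)\cap(x+C)\big)-N|C|,\qquad x\in\mathbb T^d.$$
We write $\|D_{P,C}\|_2$ for the norm in $L^2(\mathbb T^d)$, and $\|D_{P,C}\|_\infty$ for the supremum of $|D_{P,C}(x)|$ over all $x$.

### Known results

Sharpening work of Schmidt [16], Beck [1] and Montgomery [13] showed that the discrepancy for balls is at least of order $N^{\frac12-\frac1{2d}}$ when the radius is allowed to vary. Montgomery needed only two radii:
$$\|D_{P,B_r}\|_2+\|D_{P,B_{2r}}\|_2\gtrsim N^{\frac12-\frac1{2d}}. \tag{1.1}$$
He proved this in the plane, for the radii $1/4$ and $1/2$. The proof works whenever $d\not\equiv1\pmod4$; see [7].

The second radius is used to cover the zeros of a Bessel function, and it has been an open problem whether it is needed. Bilyk, Mastrianni and Steinerberger [5] write that "it is still absolutely unclear whether only one of these radii is enough". They proved that on spheres certain single radii do suffice, and this was extended to two-point homogeneous spaces in [6]. Beck [2] treated a non-periodic variant, with discs of fixed radius intersected with the unit square.

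For one radius on the torus, the best previous results I know are these.

* The order $N^{\frac12-\frac1{2d}}$ is attained in $L^2$ by grids [10]. It is attained in $L^\infty$, up to a factor $\sqrt{\log N}$, by jittered sampling [3]. For one radius, Matoušek's shatter-function theorem [12] removes this factor.
* If $d\equiv1\pmod4$, grids gain a power of $\log N$ in $L^2$ along a subsequence, but never a power of $N$. In all other dimensions they gain nothing. This is due to Parnovski and Sobolev [14].
* In the plane I know of no previous lower bound that tends to infinity.

### New results

**Theorem 1.** For each $d\ge2$ there is $c_d>0$ with the following property. For every smooth body $C\subset\mathbb R^d$ and every $N\ge N_0(C)$, there is a set $P$ of $N$ points with
$$\|D_{P,C}\|_\infty\le N^{\frac12-\frac1{2d}}\exp\big(-c_d(\log\log N)^2\big).$$
If $d\equiv1\pmod4$, the right side may be replaced by $N^{\frac12-\frac1{2d}-c_d}$.

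So the one-radius form of (1.1) fails for every radius and in every dimension. It fails even in the supremum norm, and by more than any power of $\log N$. Nevertheless, one radius always forces polynomial discrepancy.

**Theorem 2.** For every smooth body $C\subset\mathbb R^d$ there is $c_C>0$ such that every set $P$ of $N$ points satisfies
$$\|D_{P,C}\|_2\ge c_C\begin{cases}N^{\frac12-\frac1{d+1}},& d\not\equiv1\pmod 8,\\[2pt] N^{\frac12-\frac1{d-1}},& d\equiv1\pmod 8.\end{cases}$$
In the plane the bound is $c_CN^{1/6}$.

The last theorem decides the validity of (1.1) for every finite set of radii.

**Theorem 3.** Let $r_1,\dots,r_J>0$, and let $\mathcal D(N)=\inf_{\#P=N}\max_j\|D_{P,B_{r_j}}\|_2$.

(a) If there are integers $k_j$ with $\sum_j k_jr_j=0$ and $4\nmid(d-1)\sum_j k_j$, then $\mathcal D(N)\gtrsim N^{\frac12-\frac1{2d}}$.

(b) Otherwise $\mathcal D(N)=o\big(N^{\frac12-\frac1{2d}}\big)$.

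Part (a) is Montgomery's argument, and the new content is the converse (b). In the plane, two radii suffice exactly when their ratio is a reduced fraction $p/q$ with $p\not\equiv q\pmod4$. Thus $\{r,2r\}$ and $\{r,3r\}$ suffice, while $\{r,5r\}$ and $\{r,\sqrt2\,r\}$ do not. If $d\equiv1\pmod4$, no finite set of radii suffices.

I do not determine the exact order for one radius. In the plane it lies between $N^{1/6}$ and the bound of Theorem 1.

### Method

The starting point is Beretti's work [4] on discrepancy averaged over dilations and an interval of rotations. He locates the frequencies at which the Fourier transform of the body is abnormally small, and beats the order $N^{1/4}$ by placing the low spectrum of the point set there. His lower bound, following Brandolini and Travaglini [8], averages the Cassels–Montgomery inequality in a way adapted to the same frequencies.

In [4] these frequencies fill a sector, and an anisotropic lattice can be fitted to it. Here they lie in thin shells. Unless $d\equiv1\pmod4$, the shells never contain both $m$ and $2m$, so we replace the lattice by a Riesz product with spectrum in the shells. This density gives almost the correct mass to every translate of $C$. It is also concentrated on a small set, so Beck's jittered sampling [3] approximates it better than it approximates Lebesgue measure.

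Our choice of frequencies is related to Sárközy's digit construction [15] of planar sets whose distances avoid the integers. For Theorem 2 we average translates of the Cassels–Montgomery kernel over a dilate of $\partial(C-C)$. A similar use of positivity and the Bessel phase appears in Konyagin's upper bound [11] for Sárközy's problem.

**Notation.** Throughout,
$$M=N^{1/d},\qquad \kappa=\frac{d-1}2,\qquad\theta=\frac{d-1}4,$$
so that $N^{\frac12-\frac1{2d}}=M^\kappa$ and $d=2\kappa+1$. We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. For real $t$, $\|t\|$ is the distance from $t$ to $\mathbb Z$. Unless stated otherwise, implied constants depend only on $d$ and the bodies considered.

## 2. The Fourier transform of a smooth body

Let $K$ be a smooth body with support function $h_K$. For a unit vector $u$, let $x(u)\in\partial K$ be the point with outer normal $u$. Let $\lambda_K(u)$ be the Gaussian curvature at $x(u)$ raised to the power $-1/2$.

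We use the classical stationary phase formula [9, §7.7]. For $f\in C^\infty(\partial K)$, $|\xi|\ge1$ and $u=\xi/|\xi|$,
$$\int_{\partial K}f(x)e(-x\cdot\xi)\,dS=|\xi|^{-\kappa}\sum_\pm f(x(\pm u))\,\lambda_K(\pm u)\,e\big(\mp h_K(\pm\xi)\pm\tfrac\theta2\big)+O(|\xi|^{-\kappa-1}). \tag{2.1}$$

For the body $C$, put $\lambda=\lambda_C$ and
$$H(\xi)=h_C(\xi)+h_C(-\xi),\qquad z(\xi)=|\xi|^{\kappa+1}\,|\hat 1_C(\xi)|.$$
Both $H$ and $z$ are even. The function $H$ is homogeneous of degree one and smooth away from $0$, and its Hessian at $\xi$ is positive definite on $\xi^\perp$. It is the support function of the smooth body $C-C$. For $C=B_r$ we have $H(\xi)=2r|\xi|$, and $\lambda$ is constant.

Apply the divergence theorem, and then (2.1) to the components of the normal vector. This gives
$$2\pi z(\xi)=\big|\lambda(u)-\lambda(-u)\,e(H(\xi)-\theta)\big|+O(|\xi|^{-1}).$$
Since $|a-b\,e(t)|^2=(a-b)^2+4ab\sin^2\pi t$, we obtain, for $|\xi|\ge1$,
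$$z(\xi)\lesssim\|H(\xi)-\theta\|+|\lambda(u)-\lambda(-u)|+|\xi|^{-1}, \tag{2.2}$$
$$\|H(\xi)-\theta\|\lesssim z(\xi)+|\xi|^{-1}. \tag{2.3}$$

## 3. Sampling a Riesz product

For $m_1,\dots,m_L\in\mathbb Z^d$ and $\varepsilon\in\mathbb Z^L$, write $m_\varepsilon=\sum_i\varepsilon_im_i$. Let $L_0$ be a sufficiently large constant depending only on $d$. Call the tuple $(m_i)$ *admissible* if $L\ge L_0$ and
$$|m_i|\le2^{-(d+4)L}M\ \text{ for all }i,\qquad |m_\varepsilon|\ge16^L\ \text{ for all nonzero }\varepsilon\in\{0,\pm1,\pm2\}^L .$$
Admissibility implies $2^L\le M$. Put
$$\gamma=1-\frac{d-1}{16d^2}\in(\tfrac12,1),\qquad E_C=N\,2^L\max_{0\ne\varepsilon\in\{0,\pm1\}^L}|\hat1_C(m_\varepsilon)|.$$

**Proposition 4.** Given $N$ and an admissible tuple, there is a random set $P$ of $N$ points such that, for every smooth body $C$:

(a) $\mathbb E\|D_{P,C}\|_2^2\lesssim E_C^2+M^{2\kappa}\gamma^L$;

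(b) with probability at least $1/2$, $\ \|D_{P,C}\|_\infty\lesssim E_C+M^\kappa\gamma^{L/2}\sqrt{\log N}$.

The implied constants do not depend on $N$, $L$ or the tuple.

*Proof.* Let
$$\rho(x)=\prod_{i=1}^L\big(1+\cos2\pi m_i\cdot x\big).$$
This is a combination of the characters $e(m_\varepsilon\cdot x)$, $\varepsilon\in\{0,\pm1\}^L$, with positive coefficients of sum $2^L$. Since $m_\varepsilon\neq0$ for $\varepsilon\ne0$, the mean of $\rho$ is $1$. Also $0\le\rho\le2^L$, and
$$\Big|N\int_{x+C}(\rho-1)\Big|\le E_C\quad\text{for all }x. \tag{3.1}$$
Let $\omega$ be the measure $N\rho\,dx$ on $[0,1)^d$. Its total mass is $N$.

**Step 1: the random set.** Call a half-open dyadic cube $Q\subset[0,1)^d$ *heavy* if $\omega(Q)\ge1$. The side $\ell$ of a heavy cube satisfies $N2^L\ell^d\ge1$, so $\ell\ge1/N$.

Process the heavy cubes in order of increasing size. At a cube $Q$, let $\omega'$ be what remains of $\omega$ on $Q$, and let $t$ be its mass. If $t\geq 1$, remove $\lfloor t\rfloor$ copies of the probability measure $\omega'/t$ and assign them to $Q$. In either case, mass less than $1$ is left on $Q$.

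When we reach $Q$, each of its children carries remaining mass less than $1$. Hence fewer than $2^d$ measures are assigned to $Q$. The unit cube is processed last. The mass then left is an integer less than $1$, so it is zero.

We have written $\omega=\omega_1+\dots+\omega_N$, where each $\omega_i$ is a probability measure on the heavy cube to which it is assigned. Choose independent points $p_i$ with laws $\omega_i$, and let $P=\{p_1,\dots,p_N\}$. The points are almost surely distinct.

**Step 2: a surface integral.** Let $\Sigma$ be any translate of $\partial C$. We claim that
$$\int_\Sigma\rho^{1-1/d}\,dS\lesssim\gamma^L. \tag{3.2}$$
Put $\alpha=1-1/d$ and $\beta=\alpha(1-\alpha)/8$, so that $\gamma=1-\beta/2$. Taylor's theorem gives $(1+t)^\alpha\le1+\alpha t-\beta t^2$ on $[-1,1]$. Therefore
$$\rho(x)^\alpha\le\prod_{i=1}^L\Big(\gamma+\alpha\cos2\pi m_i\cdot x-\frac\beta2\cos4\pi m_i\cdot x\Big).$$
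Expand the product in the characters $e(m_\varepsilon\cdot x)$, $\varepsilon\in\{0,\pm1,\pm2\}^L$. The term $\varepsilon=0$ is $\gamma^L$, and the absolute values of all the coefficients sum to $(1+\alpha)^L\le2^L$.

By (2.1) and admissibility, each character with $\varepsilon\ne0$ has integral $O(16^{-\kappa L})=O(4^{-L})$ over $\Sigma$. The total is $O(\gamma^L+2^{-L})$, which proves (3.2).

**Step 3: few heavy cubes lie near $\Sigma$.** Say that a cube of side $\ell$ is *near* $\Sigma$ if its distance from $\Sigma$ is at most $\ell$. We claim that
$$\#\{\text{heavy cubes near }\Sigma\}\lesssim\Delta:=M^{d-1}\gamma^L. \tag{3.3}$$
There are $O(\ell^{1-d})$ dyadic cubes of side $\ell$ near $\Sigma$. So the sides $\ell\ge2^L/M$ contribute $O((M2^{-L})^{d-1})=O(\Delta)$.

Now let $Q$ be heavy with side $\ell<2^L/M$. Then $\sup_Q\rho\ge(M\ell)^{-d}>2^{-dL}$. Admissibility gives $|\nabla\rho|\le\pi L\,2^{-(d+3)L}M$. Hence the oscillation of $\rho$ on the concentric cube $5Q$ is at most
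$$5\pi\sqrt d\,L\,2^{-(d+2)L}\le\tfrac12\,2^{-dL},$$
by the choice of $L_0$. It follows that $\rho\ge\frac12(M\ell)^{-d}$ on $5Q$.

If $Q$ is also near $\Sigma$, then $5Q\cap\Sigma$ has area $\gtrsim\ell^{d-1}$. The cubes $5Q$ of a given size have bounded overlap. So the number of these small heavy cubes near $\Sigma$ is
$$\lesssim\sum_{\ell\text{ dyadic}}\ell^{1-d}\operatorname{area}\big\{x\in\Sigma:\ \ell^{-1}\le M(2\rho(x))^{1/d}\big\}\lesssim M^{d-1}\int_\Sigma\rho^{1-1/d}\,dS.$$
Now (3.2) gives (3.3).

**Step 4: fluctuations.** For a Borel set $A\subset\mathbb R^d$, let
$$Z(A)=\#(P\cap A)-\omega(A)=\sum_{i=1}^N\big(1_A(p_i)-\omega_i(A)\big).$$
Then
$$D_{P,C}(x)=\sum_{n\in\mathbb Z^d}Z(x+n+C)+N\int_{x+C}(\rho-1), \tag{3.4}$$
and only $O(1)$ of the sets $x+n+C$ meet the unit cube.

Suppose that $\partial A$ lies within distance $1/N$ of a translate $\Sigma$ of $\partial C$. A heavy cube that is not near $\Sigma$ lies inside $A$ or is disjoint from $A$, so its measures contribute nothing to $Z(A)$. By (3.3), $Z(A)$ is a sum of $O(\Delta)$ independent centred variables bounded by $1$. Thus $\mathbb E Z(A)^2\lesssim\Delta$. Together with (3.1) and (3.4), this proves (a).

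For such $A$, Hoeffding's inequality also gives
$$\mathbb P(|Z(A)|>t)\le2\exp(-ct^2/\Delta). \tag{3.5}$$
Let $C^-$ and $C^+$ be the inner and outer parallel bodies of $C$ at distance $N^{-2}$. If $|y-y'|\le N^{-2}$, then
$$y'+C^-\subset y+C\subset y'+C^+,\qquad \omega\big(y'+(C^+\setminus C^-)\big)\lesssim N2^LN^{-2}\le1 .$$
Consequently $|Z(y+C)|\le\max_\pm|Z(y'+C^\pm)|+O(1)$.

The relevant $y$ lie in a bounded region, which has an $N^{-2}$-net of size $O(N^{2d})$. By (3.5) and a union bound, $\sup_y|Z(y+C)|\lesssim\sqrt{\Delta\log N}$ with probability at least $1/2$. Here we used $\Delta\ge1$. This proves (b). ∎

## 4. Proof of Theorem 1

We need a long admissible tuple for which every $z(m_\varepsilon)$ is small. The first lemma reduces this to a condition on the function $Y^2/X$.

**Lemma 5.** For all large $M$ there are a unit vector $u$, a vector $v\perp u$ with $|v|\asymp1$, and a vector $w$ with the following properties.

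(i) Every point of $\mathbb R^d$ is within $O(M^{1/4})$ of the set
$$\Lambda=\{m\in\mathbb Z^d:\|w\cdot m\|\le M^{-1/4}\}.$$

(ii) If $\xi=Xu+Yv+\zeta$ with $X\ge M^{0.99}$, $|Y|\le M^{0.51}$ and $|\zeta|\le M^{0.26}$, then
$$z(\xi)\lesssim\|Y^2/X-\theta\|+\|w\cdot\xi\|+M^{-1/5}.$$

*Proof.* The function $\lambda(u)-\lambda(-u)$ is continuous and odd on the connected unit sphere, so it vanishes at some $u_0$. The Hessian of $H$ at $u_0$ is nonzero on $u_0^\perp$. Hence some partial derivative $\partial_kH$ has nonzero derivative at $u_0$ along a great circle.

Let $q$ be the power of two in $[M^{1/4},2M^{1/4})$. For large $M$ there is a point $u$ on that circle with $|u-u_0|\lesssim1/q$ and $\partial_kH(u)=p/q$, where $p$ is odd. Put $w=\nabla H(u)$, and choose $v\perp u$ with $\frac12v^{T}\nabla^2H(u)v=1$.

To prove (i), round the given point to an integer vector and then add $0,1,\dots,q-1$ to its $k$-th coordinate. The resulting values of $w\cdot m$ run through a coset of $q^{-1}\mathbb Z$ modulo $1$. One of them is within $1/q$ of an integer.

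To prove (ii), put $\eta=(Yv+\zeta)/X$, so that $|\eta|\lesssim M^{-0.48}$. Homogeneity, Euler's identity $H(u)=w\cdot u$, and Taylor's theorem give
$$H(\xi)=XH(u+\eta)=w\cdot\xi+\tfrac X2\,\eta^T\nabla^2H(u)\,\eta+O(X|\eta|^3)=w\cdot\xi+\frac{Y^2}X+O(M^{-0.22}).$$
Moreover, $\xi/|\xi|$ is within $O(M^{-1/4})$ of $u_0$. Now apply (2.2). ∎

The second lemma solves the resulting congruences exactly. In its proof, the same digit determines both the sign of a sum and its leading $2$-adic residue.

**Lemma 6.** For each $n\ge1$ there are positive integers $a_1,\dots,a_n$ and positive reals $b_1,\dots,b_n$, all at most $\exp(O(n3^n))$, such that:

(i) $\sum_i\varepsilon_ia_i\ne0$ for all nonzero $\varepsilon\in\{0,\pm1,\pm2\}^n$;

(ii) $\dfrac{(\sum_i\varepsilon_ib_i)^2}{|\sum_i\varepsilon_ia_i|}\in\theta+\mathbb Z$ for all nonzero $\varepsilon\in\{0,\pm1\}^n$.

*Proof.* Let $a_i=4^i9^{n-i}$. Given $\varepsilon\ne0$, let $k$ be the least index with $\varepsilon_k\ne0$. Then
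$$\sum_i\varepsilon_ia_i=4^kA_\varepsilon,\qquad A_\varepsilon=\sum_{i\ge k}\varepsilon_i4^{i-k}9^{n-i}\equiv\varepsilon_k\pmod4 .$$
This proves (i).

If $\varepsilon\in\{0,\pm1\}^n$, then $A_\varepsilon$ has the sign of $\varepsilon_k$, because $\sum_{l\ge1}(4/9)^l<1$. Hence $|A_\varepsilon|\equiv1\pmod4$. Also $|A_\varepsilon|\le9^n$.

Let $\Pi\le9^{n3^n}$ be the product of the numbers $|A_\varepsilon|$ over all nonzero $\varepsilon\in\{0,\pm1\}^n$, and put $b_i=2^i\sqrt{\theta\Pi}$. Then $\sum_i\varepsilon_ib_i=2^kB\sqrt{\theta\Pi}$ with $B$ an odd integer. The quotient in (ii) is therefore $\theta$ times the integer $B^2\Pi/|A_\varepsilon|$. This integer is congruent to $1$ modulo $4$, and $4\theta\in\mathbb Z$. ∎

### The general case

We combine $n$ copies of Lemma 6 at separated scales. Let $M$ be large, and put
$$n=\Big\lfloor\frac{\log\log M}{3\log(d+4)}\Big\rfloor,\qquad L=n^2,\qquad T=e^{\sqrt{\log M}},$$
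$$T_j=T^{(d+4)^{j-1}},\qquad X_j=M/T_j\qquad(1\le j\le n+1).$$
Take $a_i,b_i$ from Lemma 6, and let $S=n\sum_i(a_i+b_i)$. Since $n3^n\le(d+4)^n\le(\log M)^{1/3}$, we have
$$S=T^{o(1)},\qquad 2^L=T^{o(1)},\qquad T_{n+1}=M^{o(1)}. \tag{4.1}$$
By Lemma 5(i), we can choose $m_{j,i}\in\Lambda$ for $1\le i,j\le n$ with
$$m_{j,i}=a_iX_j\,u+b_i\sqrt{X_j}\,v+O(M^{1/4}).$$

Let $\varepsilon=(\varepsilon_{j,i})\in\{0,\pm1,\pm2\}^L$ be nonzero, and let $j$ be its first nonzero row. Put
$$a=\sum_i\varepsilon_{j,i}a_i,\qquad b=\sum_i\varepsilon_{j,i}b_i,\qquad \tau=(X_{j+1}/X_j)^{1/2}=T_j^{-\kappa-2}.$$
By Lemma 6(i), $a$ is a nonzero integer. Replacing $\varepsilon$ by $-\varepsilon$ if necessary, we may assume $a\ge1$. Then $m_\varepsilon=Xu+Yv+\zeta$, where
$$X=X_j\big(a+O(S\tau^2)\big),\qquad Y=\sqrt{X_j}\,\big(b+O(S\tau)\big),\qquad|\zeta|\lesssim LM^{1/4}. \tag{4.2}$$

By (4.1), $S\tau=o(1)$. Hence the hypotheses of Lemma 5(ii) hold, and $|m_\varepsilon|\ge X_j/2\ge16^L$. Also, each $m_{j,i}$ has length $O(SM/T)$, which is less than $2^{-(d+4)L}M$ for large $M$. So the tuple is admissible.

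Now suppose that $\varepsilon\in\{0,\pm1\}^L$. By (4.2), $Y^2/X=b^2/a+O(S^2\tau)$. By Lemma 6(ii), $b^2/a\in\theta+\mathbb Z$. Furthermore $\|w\cdot m_\varepsilon\|\le LM^{-1/4}$. Since $\tau=M^{-o(1)}$, Lemma 5(ii) gives $z(m_\varepsilon)\lesssim S^2\tau$. Therefore
$$N|\hat1_C(m_\varepsilon)|\lesssim M^{2\kappa+1}\Big(\frac{T_j}M\Big)^{\kappa+1}S^2\,T_j^{-\kappa-2}\le\frac{M^\kappa S^2}T .$$
By (4.1), $E_C\le M^\kappa T^{-1/2}\le M^\kappa\gamma^{L/2}$ for large $M$. Proposition 4(b) now gives a set $P$ with
$$\|D_{P,C}\|_\infty\lesssim M^\kappa\gamma^{n^2/2}\sqrt{\log N}.$$
Since $n\asymp_d\log\log N$, this proves the first assertion of Theorem 1.

### The case $d\equiv1\pmod4$

Here $\theta\in\mathbb Z$. Let $L=\lfloor c\log M\rfloor$, where $c>0$ is small in terms of $d$, and let $X_0=2^{-(d+7)L}M$. Then $X_0\ge M^{0.99}$. Choose $m_i\in\Lambda$ with
$$m_i=4^iX_0u+O(M^{1/4}),\qquad1\le i\le L.$$
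For nonzero $\varepsilon\in\{0,\pm1,\pm2\}^L$ we have $\pm m_\varepsilon=lX_0u+O(LM^{1/4})$ for an integer $l\ge1$. So the tuple is admissible for large $M$.

Lemma 5(ii) with $Y=0$ gives $z(m_\varepsilon)\lesssim M^{-1/5}$. Hence, if $c$ is small enough,
$$E_C\lesssim M^{\kappa-1/5}\,2^{L+(d+7)(\kappa+1)L}\le M^{\kappa-1/10}.$$
Since $\gamma^{L/2}$ is comparable to a fixed negative power of $M$, Proposition 4(b) completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Put
$$s(m)=\Big|\frac1N\sum_{p\in P}e(m\cdot p)\Big|^2\in[0,1],\qquad F(R)=\sum_{|m|\le R}s(m),\qquad W=N^{-2}\|D_{P,C}\|_2^2 .$$
Parseval's identity gives
$$W=\sum_{m\ne0}s(m)\,z(m)^2|m|^{-2\kappa-2}. \tag{5.1}$$
It follows that, for $b\in\{0,1\}$ and $R\ge1$,
$$\sum_{0<|m|\le2R}s(m)\,z(m)^2|m|^{-\kappa}(R/|m|)^b\lesssim R^{\kappa+2}W. \tag{5.2}$$

### Positivity

Let $\chi\ge0$ be a smooth radial function that is positive exactly on the open unit ball, and let $\phi=\chi*\chi$. Then $\phi\ge0$, $\phi\gtrsim1$ on $|\xi|\le1$, and $\phi=0$ for $|\xi|\ge2$. Moreover $\phi=\hat k$ for a Schwartz function $k\ge0$ with $k(0)>0$.

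Put $k_R(x)=R^dk(Rx)$. For every finite positive measure $\nu$ of compact support, Poisson summation gives
$$\sum_{m\in\mathbb Z^d}s(m)\,\phi(m/R)\,\hat\nu(m)=\frac1{N^2}\sum_{p,p'\in P}\ \sum_{n\in\mathbb Z^d}(k_R*\nu)(p-p'+n)\ \ge0. \tag{5.3}$$
Taking $\nu=\delta_0$ and keeping only the terms with $p=p'$ and $n=0$ gives the Cassels–Montgomery inequality
$$F(R)\gtrsim R^d/N. \tag{5.4}$$

A second choice of $\nu$ will bound $F$ from above. Let $\sigma$ be the measure on $\partial(C-C)$ whose density is half the square root of the Gaussian curvature. It is symmetric, so $\hat\sigma$ is real. By (2.1),
$$|\xi|^\kappa\hat\sigma(\xi)=\cos2\pi\big(H(\xi)-\theta/2\big)+O(|\xi|^{-1}).$$
Let $\sigma_t$ be the positive measure with $\hat\sigma_t(\xi)=t^\kappa\hat\sigma(t\xi)$. For $j\in\{1,2,3,4\}$, $0\le\delta\le1$ and $m\ne0$, inequality (2.3) gives
$$|m|^\kappa\hat\sigma_{j+\delta}(m)=\cos\big(\psi_j+2\pi\delta H(m)\big)+O\big(z(m)+|m|^{-1}\big), \tag{5.5}$$
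where $\psi_j=(2j-1)(d-1)\pi/4$.

### The case $d\not\equiv1\pmod8$

Fix $R\ge1$. We choose $j$, $\delta$ and an exponent $b\in\{0,1\}$ with $b\le\kappa$ so that, for a constant $c>0$,
$$\cos\big(\psi_j+2\pi\delta H(m)\big)\le-c\,(|m|/R)^b\qquad\text{for }0<|m|\le2R. \tag{5.6}$$

* If $d$ is even, choose $j$ with $\psi_j\equiv3\pi/4\pmod{2\pi}$, and take $\delta=b=0$.
* If $d\equiv5\pmod8$, then $\psi_1\equiv\pi$. Take $j=1$ and $\delta=b=0$.
* If $d\equiv3\pmod4$, choose $j\in\{1,2\}$ with $\psi_j\equiv\pi/2$. Take $b=1$ and $\delta=c_0/R$, where $c_0\le1$ is so small that $\delta H(m)\le1/4$ for $|m|\le2R$. The cosine is then $-\sin(2\pi\delta H(m))\le-4\delta H(m)$.

Write $y=(|m|/R)^b$. By the inequality of arithmetic and geometric means, the term $O(z(m))$ in (5.5) is at most $\frac c2y+O(z(m)^2/y)$. Apply (5.3) with $\nu=\sigma_{j+\delta}$, and use (5.5), (5.6) and (5.2). The term $m=0$ is $O(1)$, so
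$$\sum_{m\ne0}s(m)\phi(m/R)\,|m|^{-\kappa}\Big(\frac{|m|}R\Big)^b\lesssim1+R^{\kappa+2}W+\sum_{m\ne0}s(m)\phi(m/R)\,|m|^{-\kappa-1}.$$

If $R$ exceeds a suitable constant, the terms with $|m|>R/2$ in the last sum can be absorbed into the left side. Since $b\le\kappa$, we have $|m|^{-\kappa}(|m|/R)^b\ge R^{-\kappa}$ for $0<|m|\le R$. We conclude that
$$R^{-\kappa}F(R)\lesssim1+R^{\kappa+2}W+\sum_{0<|m|\le R/2}s(m)|m|^{-\kappa-1}. \tag{5.7}$$
For bounded $R\ge1$ this inequality is trivial.

Let $f_i=2^{-i\kappa}F(2^i)$, and fix $R=2^I$. Splitting the last sum in (5.7) dyadically gives a constant $K$ such that
$$f_i\le K(1+R^{\kappa+2}W)+K\sum_{0\le l<i}2^{-l}f_l\qquad(0\le i\le I).$$
By induction, $f_i\le K(1+R^{\kappa+2}W)\prod_{l<i}(1+K2^{-l})$, and the product is bounded. Combining the case $i=I$ with (5.4), we get
$$R^{\kappa+1}/N\lesssim1+R^{\kappa+2}W .$$

Let $R$ be the least power of two with $R^{\kappa+1}\ge AN$, where $A$ is a large constant. Then $W\gtrsim1/(NR)$, and hence
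$$\|D_{P,C}\|_2^2\gtrsim N/R\asymp N^{1-\frac2{d+1}}.$$

### The case $d\equiv1\pmod8$

Now $\psi_1\equiv0\pmod{2\pi}$. By (5.5), for all $m$ outside a fixed finite set,
$$|m|^\kappa\hat\sigma(m)\ge\tfrac12-O(z(m)^2).$$
The periodization of $\sigma$ gives mass $O(R^{1-d})$ to every cube of side $1/R\le1$. Since $k$ decays rapidly, $\sum_n(k_R*\sigma)(x+n)\lesssim R$ uniformly in $x$. So the expression in (5.3), with $\nu=\sigma$, is $O(R)$.

Using (5.2) with $b=0$, and (5.4), we obtain
$$R^{\kappa+1}/N\lesssim R^{-\kappa}F(R)\lesssim R+R^{\kappa+2}W .$$
Take $R^\kappa=AN$ with $A$ a large constant. Again $W\gtrsim1/(NR)$, so $\|D_{P,C}\|_2^2\gtrsim N^{1-\frac2{d-1}}$. ∎

## 6. Proof of Theorem 3

Write $z_j$ for the function $z$ of the ball $B_{r_j}$.

**(a)** For every $\xi$, the number
$$\sum_jk_j(2r_j|\xi|-\theta)=-\theta\sum_jk_j$$
is at distance at least $1/4$ from $\mathbb Z$. By (2.3), there is $R_0\ge1$ such that $\sum_jz_j(\xi)^2\gtrsim1$ for $|\xi|\ge R_0$. By (5.4), $\sum_{R_0\le|m|\le AM}s(m)\ge1$ for a large constant $A$. Now (5.1) gives
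$$\sum_j\|D_{P,B_{r_j}}\|_2^2\gtrsim N^2M^{-d-1}=M^{2\kappa}.$$

**(b)** Let $G$ be the closure in $\mathbb T^J$ of the subgroup $\{(2r_jt)_j:t\in\mathbb R\}$. The annihilator of $G$ is $\{k\in\mathbb Z^J:\sum_j k_jr_j=0\}$. By hypothesis, each such $k$ satisfies $\theta\sum_j k_j\in\mathbb Z$. Hence $(\theta,\dots,\theta)\in G$.

Fix $L\ge L_0$, and let $\mathcal E$ contain one vector from each pair $\pm\varepsilon$ of nonzero vectors in $\{0,\pm1\}^L$. For $x=(x_1,\dots,x_L)\in(\mathbb R^d)^L$, write $x_\varepsilon=\sum_i\varepsilon_ix_i$. Choose a closed axis-parallel box $\Omega\subset(\mathbb R^d)^L$ with nonempty interior on which
$$|x_i|\le2^{-(d+4)L}\ \text{ for all }i,\qquad x_\varepsilon\ne0\ \text{ for all nonzero }\varepsilon\in\{0,\pm1,\pm2\}^L.$$
By compactness, these $|x_\varepsilon|$ are at least some $c_L>0$ on $\Omega$. So for large $M$, every integer point $\mathbf m=(m_1,\dots,m_L)$ of $M\Omega$ is an admissible tuple.

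*Claim.* As $M\to\infty$, the points $(2r_j|m_\varepsilon|)_{j\le J,\ \varepsilon\in\mathcal E}$, with $\mathbf m\in M\Omega\cap\mathbb Z^{dL}$, become equidistributed in $G^{\mathcal E}$.

A nontrivial character of $G^{\mathcal E}$ takes at such a point the value $e(\Phi(\mathbf m))$, where
$$\Phi(x)=\sum_{\varepsilon\in\mathcal E}t_\varepsilon|x_\varepsilon|$$
and the real numbers $t_\varepsilon$ are not all zero. The subspaces $V_\varepsilon=\{x:x_\varepsilon=0\}$, $\varepsilon\in\mathcal E$, are distinct and have codimension $d\ge2$. So the complement $U$ of their union is connected, and $\Phi$ is real-analytic on $U$.

If $t_\varepsilon\ne0$, then $\Phi$ is not differentiable at a point of $V_\varepsilon$ that lies on none of the other subspaces. Thus $\Phi$ is not affine. Hence, for some coordinate vector $\mathbf e$, the derivative $\partial_{\mathbf e}\Phi$ is nonconstant on $U$. By analyticity, $\partial_{\mathbf e}\Phi\notin\mathbb Z$ almost everywhere.

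Fix an integer $K\ge1$. By homogeneity, uniformly for $\mathbf m\in M\Omega$ and $1\le l\le K$,
$$\Phi(\mathbf m+l\mathbf e)=\Phi(\mathbf m)+l\,\partial_{\mathbf e}\Phi(\mathbf m/M)+o(1).$$
Shifting $\mathbf m$ by $l\mathbf e$ changes the average of $e(\Phi(\mathbf m))$ over the box by $o(1)$. Averaging over $l$ and passing to the limit in a Riemann sum, we get
$$\limsup_{M\to\infty}\Big|\operatorname*{avg}_{\mathbf m\in M\Omega\cap\mathbb Z^{dL}}e(\Phi(\mathbf m))\Big|\le\frac1{|\Omega|}\int_\Omega\Big|\frac1K\sum_{l=1}^Ke\big(l\,\partial_{\mathbf e}\Phi(x)\big)\Big|\,dx .$$
The right side tends to $0$ as $K\to\infty$, by dominated convergence. Weyl's criterion proves the claim.

Since $(\theta,\dots,\theta)\in G$, the claim lets us choose integer points $\mathbf m\in M\Omega$ with
$$\max_{j,\,\varepsilon\in\mathcal E}\big\|2r_j|m_\varepsilon|-\theta\big\|\to0\qquad(M\to\infty).$$
By (2.2), $z_j(m_\varepsilon)\to0$. As $|m_\varepsilon|\ge c_LM$, this gives $E_{B_{r_j}}=o(M^\kappa)$ for each $j$, with $L$ fixed.

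The random set in Proposition 4 does not depend on the body. Summing Proposition 4(a) over $j$ therefore gives
$$\limsup_{N\to\infty}M^{-2\kappa}\mathcal D(N)^2\lesssim\gamma^L,$$
with a constant independent of $L$. Letting $L\to\infty$ completes the proof. ∎

## References

1. J. Beck, Irregularities of distribution. I, *Acta Math.* 159 (1987), 1–49.
2. J. Beck, On irregularities of point sets in the unit square, in *Combinatorics (Eger, 1987)*, Colloq. Math. Soc. János Bolyai 52, 1988.
3. J. Beck and W. W. L. Chen, *Irregularities of Distribution*, Cambridge University Press, 1987.
4. T. Beretti, The Fourier transform of planar convex bodies and discrepancy over intervals of rotations, arXiv:2408.15412.
5. D. Bilyk, M. Mastrianni and S. Steinerberger, Single radius spherical cap discrepancy via gegenbadly approximable numbers, arXiv:2308.00694.
6. L. Brandolini, B. Gariboldi, G. Gigante and A. Monguzzi, Single radius spherical cap discrepancy on compact two-point homogeneous spaces, arXiv:2406.03830.
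7. L. Brandolini, B. Gariboldi, G. Gigante and A. Monguzzi, On a discrete approach to lower bounds in discrepancy theory, arXiv:2312.10668.
8. L. Brandolini and G. Travaglini, Irregularities of distribution and geometry of planar convex sets, *Adv. Math.* 396 (2022).
9. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
10. D. G. Kendall, On the number of lattice points inside a random oval, *Quart. J. Math. Oxford* 19 (1948), 1–26.
11. S. V. Konyagin, On the distances between points on the plane, *Math. Notes* 69 (2001).
12. J. Matoušek, Tight upper bounds for the discrepancy of half-spaces, *Discrete Comput. Geom.* 13 (1995).
13. H. L. Montgomery, *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis*, American Mathematical Society, 1994, Chapters 5 and 6.
14. L. Parnovski and A. V. Sobolev, On the Bethe–Sommerfeld conjecture for the polyharmonic operator, *Duke Math. J.* 107 (2001).
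15. A. Sárközy, On distances near integers, I and II, *Studia Sci. Math. Hungar.* 11 (1976).
16. W. M. Schmidt, Irregularities of distribution. IV, *Invent. Math.* 7 (1969), 55–82.
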